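\documentclass[aps,prl,reprint,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uas}{\mu\mathrm{as}}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\hn}{\hat{\boldsymbol n}}
\newcommand{\hq}{\hat{\boldsymbol q}}

\begin{document}

\title{Limiting Continuous Gravitational Waves with the Gaia Magnetic Quadrupole,\\ With and Without a Model of the Systematics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gravitational wave (GW) displaces distant sources in a pattern dominated by electric and magnetic quadrupoles of equal power. The existing astrometric limit on individual binaries near 10\,nHz, $4\times10^{-11}$, uses differences between Gaia DR2 and DR3 proper motions and depends on the model of the systematics. In this Letter, we show that it becomes about $6\times10^{-11}$ when the finite observing windows are included. Using the published magnetic quadrupole of the DR3 quasars and the same signal priors, we derive 95\% credible limits of $(3.3$--$3.6)\times10^{-11}$ over 6--10\,nHz, lower than the corrected limits by factors of about 1.7--3.5. We also prove that the random orientation of the binary is enough to give a confidence limit under arbitrary additive errors, and we find its optimal constant. The resulting 95\% limit, $1.53\times10^{-10}$ at 10\,nHz, requires no noise model.
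\end{abstract}

\maketitle

\textit{\textbf{Introduction---}}
Gravitational waves (GWs) are now observed from stellar-mass mergers on the ground \cite{GW150914}, and pulsar timing arrays (PTAs) have evidence for a nanohertz background \cite{NG15}. The supermassive black hole binaries that may produce this background have not been resolved individually. PTAs limit their strain to about $8\times10^{-15}$ at 6\,nHz \cite{NG15CW}.

Astrometry probes the same binaries through an independent effect, the deflection of light \cite{Braginsky,Pyne,BF,Moore}. Most analyses bound a stochastic background through the quadrupole of quasar proper motions \cite{Gwinn,Jaraba,Darling,CM,Akhmetov}. For Gaia Data Release 3 (DR3), Darling \cite{Darling} found the magnetic quadrupole to be much smaller than the electric one and based a limit on it. Contaldi and Mentasti \cite{CM} turned the DR3 quadrupole into frequency-dependent limits on a background. DR4 epoch astrometry has since constrained a background at 6--150\,nHz \cite{BN}.

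For individual sources, Filipello et al.\ \cite{Filipello} combined DR3 quasars with binary pulsars below about 3\,nHz. The Gaia Collaboration \cite{GaiaDR4} treated a single wave with DR4 proper motions for $f\lesssim6$\,nHz. Above 6\,nHz, the only astrometric limit known to us is that of Li et al.\ \cite{Li}, who differenced the DR2 and DR3 proper motions of stars. They obtained $A_{95}\simeq4\times10^{-11}$ at 10\,nHz, the tightest value among five treatments of the systematics. Their calculation takes each catalog proper motion to be an instantaneous derivative.

In this Letter, we improve on that result in two ways. First, we obtain lower limits over 6--10\,nHz under the same signal priors, by marginalizing analytically over the sky position and polarization of the source. Second, we prove a limit that holds whatever the additive systematics are. All numbers follow from published coefficients and the formulas below. We reprocess no catalog and run no simulation.

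\textit{\textbf{Astrometric response to GWs---}}
A wave arriving from $\hq$ shifts a distant source at $\hn$ by \cite{Pyne,BF}
\begin{equation}
\delta n_a=\frac{n_a-q_a}{2(1-\hq\cdot\hn)}\,h_{bc}n^bn^c-\frac12h_{ab}n^b .
\label{eq:defl}
\end{equation}
We follow the amplitude convention of Ref.~\cite{Li},
\begin{equation}
h_+=A\,\frac{1+\cos^2\iota}{2}\cos\Phi,\qquad h_\times=A\cos\iota\,\sin\Phi ,
\end{equation}
with $\Phi=\omega t+\phi_0$ and $\omega=2\pi f$. The direction $\hq$ is isotropic, and $\cos\iota$, $\phi_0$ and the polarization angle $\psi$ are independent and uniform. The instantaneous strain is $(h_+^2+h_\times^2)^{1/2}=A\kappa$, where
\begin{equation}
\kappa^2=\cos^2\iota+\tfrac14\sin^4\iota\,\cos^2\Phi .
\label{eq:kappa}
\end{equation}
We write $F(\epsilon)=\Pr(\kappa\le\epsilon)$.

A catalog proper motion is a slope fitted over a window of length $T$ centered at $t_c$. For uniform sampling, the slope of $e^{i\omega t}$ is
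\begin{equation}
\begin{split}
&\frac{12}{T^3}\int_{-T/2}^{T/2}t\,e^{i\omega(t_c+t)}dt=i\omega W e^{i\omega t_c},\\
&W=\frac{3(\sin y-y\cos y)}{y^3},\qquad y=\frac{\omega T}{2}.
\end{split}
\label{eq:window}
\end{equation}
This result is due to Geyer et al.\ \cite{Geyer}, who compared it with simulated Gaia solutions and found it applicable for periods longer than about $T$.

The DR2 and DR3 solutions start together and span $T_2=1.75$\,yr and $T_3=2.76$\,yr \cite{L18,L21}. The DR3 proper motion and the DR3--DR2 difference therefore have response amplitudes
\begin{equation}
R_3=\omega W_3,\qquad
R_\Delta=\omega\bigl|W_3e^{i\omega(T_3-T_2)/2}-W_2\bigr| .
\end{equation}
Instantaneous derivatives taken $\Delta T=0.5$\,yr apart, as in Ref.~\cite{Li}, give instead
\begin{equation}
R_{\rm inst}=2\omega\sin(\omega\Delta T/2).
\end{equation}
In each case the observed field is the deflection (\ref{eq:defl}) at a shifted phase, multiplied by $R$. Because $\phi_0$ is uniform, the marginal likelihood depends on $A$ and $f$ only through $AR$.

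At 10\,nHz we have $W_3=0.426$ and $W_2=0.730$, so $R_{\rm inst}/R_\Delta=1.55$. The limit of Ref.~\cite{Li} thus corresponds to a physical amplitude of about $6\times10^{-11}$.

The five magnetic (toroidal) quadrupole coefficients of a proper-motion field form a symmetric traceless $3\times3$ tensor $\bd$. We use the inner product $\bd\cdot\bd'=d_{ab}d'_{ab}$ and normalize $|\bd|^2$ to the magnetic quadrupole power. As shown in the Appendix,
\begin{equation}
\bd=\bs+\beta RA\,\kappa\,\bu,\qquad \beta=\sqrt{5\pi/18}.
\label{eq:model}
\end{equation}
Here $\bu$ is a uniformly rotated copy of ${\rm diag}(1,0,-1)/\sqrt2$, independent of $\kappa$. The tensor $\bs$ collects everything else: photon noise, calibration errors, true secular motions and other GWs. The electric quadrupole obeys an equation of the same form, with the same $\beta$.

\textit{\textbf{Data set and analysis---}}
We use Darling's fit to 1\,108\,858 DR3 quasars, made after removing the rotation and glide (Table~1 of Ref.~\cite{Darling}). In $\uas\,{\rm yr}^{-1}$, its magnetic coefficients are
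\begin{equation}
\begin{aligned}
t_{20}&=1.80(0.85),\\
t_{21}&=0.89(0.70)+1.62(0.68)\,i,\\
t_{22}&=-1.31(0.63)+0.91(0.63)\,i .
\end{aligned}
\label{eq:data}
\end{equation}
They enter our analysis through two rotational invariants,
\begin{equation}
r=|\bd|=3.894\,\uas\,{\rm yr}^{-1},\quad
\chi=\frac{3\sqrt6\,\det\bd}{r^3}=0.571 .
\label{eq:inv}
\end{equation}
The root-mean-square formal error of the five orthonormal components is $\sigma_0=0.92\,\uas\,{\rm yr}^{-1}$. The electric quadrupole has norm $8.92\,\uas\,{\rm yr}^{-1}$ and is attributed to systematics in Ref.~\cite{Darling}.

It is convenient to measure amplitudes in units of
\begin{equation}
A_*=\frac{r}{\beta R_3}=\frac{2.02\times10^{-11}\,{\rm yr}^{-1}}{R_3},
\end{equation}
which equals $2.39\times10^{-11}$ at 10\,nHz.

For the Bayesian limit we adopt the signal priors of Ref.~\cite{Li}: the angular priors given above, and a prior uniform in $\log A$ above $A_{\min}=10^{-15}$. We also follow that work in inferring the error level jointly with the signal. The components of $\bs$ are Gaussian with a common standard deviation $\sigma$, whose prior is $d\sigma/\sigma$ for $\sigma\ge\sigma_0$. Some inflation is called for, since $r^2/\sigma_0^2=18$ for five components. The electric systematics receive a flat prior, which removes those coefficients from the likelihood.

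The average over $\hq$ and $\psi$ can be done exactly. The Appendix shows that
\begin{equation}
\E\,e^{z\,\bu\cdot\bd/r}=\frac3z\sum_{k\ {\rm even}}(2k+1)P_k(0)P_k(\chi)\,i_{3k+1}(z),
\label{eq:series}
\end{equation}
where $P_k$ are Legendre polynomials and $i_n$ are modified spherical Bessel functions. Put $x=A\kappa/A_*$ and $w=r^2/2\sigma^2$, so that $w\le9$. The likelihood relative to the no-signal case, marginalized over $\bu$ and $\sigma$, is
\begin{equation}
L(x)=\frac{\int_0^9w^{3/2}e^{-w(1+x^2)}\,\E\,e^{2wx\,\bu\cdot\bd/r}\,dw}{\int_0^9w^{3/2}e^{-w}\,dw}.
\label{eq:L}
\end{equation}
Averaging over $\kappa$ then gives the posterior tail
\begin{equation}
\begin{split}
\Pr(A>\xi A_*\mid\bd)&=\frac{N(\xi)}{N(A_{\min}/A_*)},\\
N(\xi)&=\int_0^\infty L(x)\,F(x/\xi)\,\frac{dx}{x}.
\end{split}
\label{eq:tail}
\end{equation}

\textit{\textbf{Sensitivity curve and upper limits---}}
At 10\,nHz, the evaluation in the Appendix gives $N(1.5)=0.574$ and $N(A_{\min}/A_*)=11.27$. The posterior probability above $1.5A_*$ is therefore 0.051, and
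\begin{equation}
A_{95}\simeq1.52\,A_*=3.6\times10^{-11}.
\end{equation}
The data show no evidence for a signal. With a prior extending to $A=10^{-9}$, for example, the Bayes factor is $11.27/\ln10^6=0.8$.

\begin{table}[t]
\caption{Response amplitudes, in ${\rm yr}^{-1}$, and 95\% strain limits, in units of $10^{-11}$. The two columns for Ref.~\cite{Li} scale its 10\,nHz value by $1/R_{\rm inst}$ and $1/R_\Delta$. The last column is the model-free limit of Eq.~(\ref{eq:free}).}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & & & \multicolumn{2}{c}{Ref.~\cite{Li}} & \multicolumn{2}{c}{This work}\\
$f$/nHz & $R_3$ & $R_\Delta$ & $R_{\rm inst}$ & inst. & window & $A_{95}$ & free\\
\midrule
6  & 0.898 & 0.603 & 0.697 & 10.8 & 12.5 & 3.4 & 14.4\\
7  & 0.941 & 0.770 & 0.944 & 8.0 & 9.8 & 3.3 & 13.7\\
8  & 0.945 & 0.935 & 1.225 & 6.2 & 8.1 & 3.3 & 13.7\\
9  & 0.912 & 1.088 & 1.540 & 4.9 & 6.9 & 3.4 & 14.1\\
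10 & 0.845 & 1.220 & 1.886 & 4 & 6.2 & 3.6 & 15.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:limits} compares the two searches. Scaling the result of Ref.~\cite{Li} ignores the fixed lower edge of the prior. For a posterior shaped like ours, including it would lower the windowed entries by 2--6\%. With both searches treated by Eq.~(\ref{eq:window}), our limit is lower by a factor of about 1.7 at 10\,nHz and about 3.5 at 6\,nHz.

Without the window correction, the factors are about 1.1 and 3. The first of these is within the rounding of the published value, so the gain at 10\,nHz itself rests on the correction.

Both credible limits depend on $A_{\min}$ and on an error model. Ours was chosen knowing that the magnetic quadrupole is the smaller one. Giving the electric errors a finite variance would change the result and need not lower it. The following statement removes all of these dependences.

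\textit{Theorem.} Let $\bs$ in Eq.~(\ref{eq:model}) be any fixed tensor, or any random tensor independent of the angles of the binary. Then, for every $A>0$ and $0<\epsilon\le0.22$,
\begin{equation}
\Pr\bigl(|\bd|\le\epsilon\,\beta RA\bigr)\le F(\epsilon),
\label{eq:thm}
\end{equation}
with equality for $\bs=0$. Consequently, if $F(\epsilon_\alpha)=\alpha\le0.05$, the bound
\begin{equation}
A<\frac{|\bd|}{\beta R\,\epsilon_\alpha}
\label{eq:rule}
\end{equation}
holds with probability at least $1-\alpha$. No nondecreasing function of $|\bd|$ that falls below this bound at any point has the same guarantee.

The proof is in the Appendix. The concern it answers is that systematics could cancel a real wave. The theorem shows that, once the orientation of the source is averaged over, no error tensor hides a wave more often than no error at all. The probability refers to the population of source angles, as is usual for continuous-wave limits \cite{Riles}.

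The closest earlier idea is Dergachev's universal statistic \cite{Dergachev}, which obtains distribution-free limits by applying Markov's inequality to many noise samples. Here there is a single sample, and the source supplies the randomness. Equation~(\ref{eq:thm}) resembles Anderson's inequality \cite{Anderson} but does not follow from it. The signal is confined to a four-dimensional cone, and at fixed $\hq$ its density increases away from the origin.

The constants are $1/\epsilon_{0.05}=4.56$ and $1/\epsilon_{0.025}=6.39$. Had the magnetic quadrupole been selected in advance, the 95\% limit would be $4.56A_*=1.09\times10^{-10}$ at 10\,nHz. We instead pay for having chosen the smaller of the two quadrupoles by assigning $\alpha=0.025$ to each. The union bound gives
\begin{equation}
A<6.39\,A_*=1.53\times10^{-10}\quad(95\%,\ 10\,{\rm nHz}).
\label{eq:free}
\end{equation}
This value is larger than $A_{95}$ because the statement is stronger. It has coverage at every amplitude, whereas a log-uniform prior puts most of its weight far below the sensitivity of the data. It also applies to any given binary however many others are present, since they are part of $\bs$.

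Both limits still assume the response (\ref{eq:model}), that is, uniform sampling in time and a clean separation of multipoles. Gaia's scanning law and the 73\% sky coverage of the sample \cite{Darling} modify this response by amounts that we have not computed. The tests in Ref.~\cite{Geyer} used a five-year mission, so Eq.~(\ref{eq:window}) may be less accurate for DR3 and especially for DR2. If the signal differs from Eq.~(\ref{eq:model}) by a tensor of norm at most $\eta\beta RA$ with $\eta<\epsilon_\alpha$, the triangle inequality shows that Eq.~(\ref{eq:rule}) holds with $\epsilon_\alpha$ replaced by $\epsilon_\alpha-\eta$.

\textit{\textbf{Conclusion---}}
The magnetic quadrupole of the DR3 quasars limits continuous GWs to $A_{95}=(3.3$--$3.6)\times10^{-11}$ over 6--10\,nHz. To our knowledge these are the tightest astrometric limits on individual binaries in this band. We have also proved a confidence limit that survives arbitrary additive systematics, with a constant that cannot be reduced even for error-free data.

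The numerical gain is modest and is confined to astrometry. PTA limits remain more than three orders of magnitude lower \cite{NG15CW}. We claim no improvement on DR4 proper motions below 6\,nHz \cite{GaiaDR4}, and a single-source search of the DR4 epoch data \cite{BN} may well go deeper in our band.

The theorem should remain useful for such searches. It applies to any observable of the form (\ref{eq:model}), including the quadrupole of stellar proper-motion differences, for which calibration errors are hard to model. The two existing observables are also complementary. At 10\,nHz the DR3 proper motion and the DR3--DR2 difference sample the wave $87^\circ$ apart in phase. A joint analysis would therefore cover the phases at which each of them misses an edge-on binary.

\section{Appendix}

\textit{\textbf{Quadrupole of a plane wave---}}
At any instant we may choose axes with $\hq=\hat{\boldsymbol z}$ and $h_{ab}=A\kappa\,{\rm diag}(1,-1,0)$. In polar coordinates, Eq.~(\ref{eq:defl}) becomes
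\begin{equation}
\delta\boldsymbol n=\tfrac12A\kappa\sin\theta\,(\cos2\varphi\,\boldsymbol e_\theta+\sin2\varphi\,\boldsymbol e_\varphi).
\end{equation}
The magnetic quadrupole fields are $\hn\times M\hn$ with $M$ symmetric and traceless. Their squared norm on the sphere is $4\pi|M|^2/5$.

The integral over $\varphi$ leaves only $M=\hat{\boldsymbol x}\hat{\boldsymbol y}+\hat{\boldsymbol y}\hat{\boldsymbol x}$, whose field is
\begin{equation}
\sin\theta\,(-\cos2\varphi\,\boldsymbol e_\theta+\cos\theta\sin2\varphi\,\boldsymbol e_\varphi).
\end{equation}
Its overlap with $\delta\boldsymbol n$ is $-2\pi A\kappa/3$ and its norm is $\sqrt{8\pi/5}$. The normalized coefficient therefore has magnitude $\beta A\kappa$. The electric field $M\hn-(\hn\cdot M\hn)\hn$ with $M={\rm diag}(1,-1,0)$ has the same overlap and norm. Each carries $5/12$ of the total power, in agreement with Ref.~\cite{BF}.

Thus $\bu$ is a unit tensor that is transverse to $\hq$ and traceless. Given $\hq$, $\iota$ and $\Phi$, the uniform angle $\psi$ distributes it uniformly on the unit circle of such tensors. Together with the isotropy of $\hq$, this proves Eq.~(\ref{eq:model}).

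In the conventions of Ref.~\cite{MK}, the tensor built from Eq.~(\ref{eq:data}) is
\begin{equation}
\bd=\begin{pmatrix}
t_{22}^{\rm Re}-\frac{t_{20}}{\sqrt6}&-t_{22}^{\rm Im}&-t_{21}^{\rm Re}\\
-t_{22}^{\rm Im}&-t_{22}^{\rm Re}-\frac{t_{20}}{\sqrt6}&t_{21}^{\rm Im}\\
-t_{21}^{\rm Re}&t_{21}^{\rm Im}&\frac{2t_{20}}{\sqrt6}
\end{pmatrix}.
\end{equation}
In the units of Eq.~(\ref{eq:data}), $|\bd|^2=15.16$ and $\det\bd=4.589$, which gives Eq.~(\ref{eq:inv}). Other phase conventions for the harmonics leave $r$ and $|\chi|$ unchanged.

\textit{\textbf{Distributions of $\kappa$ and $\bu$---}}
From Eq.~(\ref{eq:kappa}), with $\zeta=|\cos\iota|$,
\begin{equation}
F(\epsilon)=\frac2\pi\int_0^\epsilon\arcsin\min\Bigl(1,\frac{2\sqrt{\epsilon^2-\zeta^2}}{1-\zeta^2}\Bigr)d\zeta
\label{eq:F}
\end{equation}
for $\epsilon\le1$, and $F=1$ beyond. In particular $F(\epsilon)\le\epsilon$.

Write $F(\epsilon)=G(\epsilon^2)$. For $v<1/4$ the second argument of the minimum is below 1. Differentiating and substituting $\zeta=\sqrt v\sin\theta$ gives
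\begin{equation}
G'(v)=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{(1+v\sin^2\theta)^2-4v}} .
\label{eq:Gp}
\end{equation}
The radicand lies between $1-4v$ and 1, and its $v$ derivative lies between $-4$ and 0. Hence
\begin{equation}
G'\ge1,\qquad 0\le G''\le2(1-4v)^{-3/2}.
\label{eq:Gb}
\end{equation}
It follows that
\begin{equation}
F(\epsilon)\ge\epsilon^2\ \ (\epsilon\le\tfrac12),\qquad F(\epsilon)\le2\epsilon^2\ \ (\text{all }\epsilon).
\label{eq:Fb}
\end{equation}
The upper bound uses convexity and $G(1/4)\le1/2$ for $\epsilon\le1/2$, and $F(\epsilon)\le\epsilon$ otherwise.

Expanding Eq.~(\ref{eq:Gp}) gives $G=v+\frac34v^2+\frac98v^3+\frac{147}{64}v^4+\cdots$. Therefore $\epsilon_{0.05}=0.2194$ and $\epsilon_{0.025}=0.1566$.

Now let $\hat\bs$ be a unit tensor and put $\tau=-\bu\cdot\hat\bs$. The law of $\tau$ is symmetric, because $\psi\to\psi+\pi/2$ reverses $\bu$. Rotationally invariant polynomials of $\bs$ are generated by $|\bs|^2$ and $\det\bs$. So $\E(\bu\cdot\bs)^2$ and $\E(\bu\cdot\bs)^4$ depend only on $|\bs|$, and they can be found by averaging $\hat\bs$ over the sphere $S^4$:
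\begin{equation}
\E\tau^2=\tfrac15,\qquad\E\tau^4=\tfrac3{35}.
\label{eq:mom}
\end{equation}

We also need the following tail bound for $0<\Delta<1/4$:
\begin{equation}
\Pr\bigl(\tau\ge\sqrt{1-\Delta}\bigr)\le\frac{1-\sqrt{1-4\Delta}}{2}\,\frac{\arcsin\sqrt\Delta}{\pi}.
\label{eq:cap}
\end{equation}
Given $\hq$, we have $\tau=\sqrt m\cos\vartheta$ with $\vartheta$ uniform. Here $m\le1$ is the squared norm of the transverse traceless part of $\hat\bs$. The event requires both $|\vartheta|\le\arcsin\sqrt\Delta$, which gives the second factor, and $1-m\le\Delta$.

To bound the probability of the latter condition, note that
\begin{equation}
1-m=2|\hat\bs\hq|^2-\tfrac12(\hq\cdot\hat\bs\hq)^2\ge\tfrac32|\hat\bs\hq|^2 .
\end{equation}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\hat\bs$. They satisfy $\lambda_2^2\le1/6$, $\lambda_{1,3}^2\ge1/6$ and $|\lambda_1\lambda_3|=1/2-\lambda_2^2\ge1/3$.

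In the eigenbasis, $(q_1,q_3)$ must lie in the ellipse $\lambda_1^2q_1^2+\lambda_3^2q_3^2\le2\Delta/3$. Its area is at most $2\pi\Delta$ and its semiaxes are at most $2\sqrt\Delta$. The density of $(q_1,q_3)$ is $(2\pi|q_2|)^{-1}$. The mean of $|q_2|^{-1}$ over the ellipse is at most its mean over the disk of radius $2\sqrt\Delta$, which is $(1-\sqrt{1-4\Delta})/2\Delta$. Multiplying these bounds gives the first factor of Eq.~(\ref{eq:cap}).

\textit{\textbf{Proof of the theorem---}}
By conditioning and rescaling, we may take $\bs$ fixed and $\beta RA=1$. Put $S=|\bs|$ and $p=\Pr(|\bs+\kappa\bu|\le\epsilon)$. For $S=0$, $p=F(\epsilon)$. For $S>0$, the event requires
\begin{equation}
\kappa\le\kappa_+=S\tau+\sqrt{\epsilon^2-S^2+S^2\tau^2}\le S+\epsilon .
\end{equation}

\emph{Case $S\le\epsilon$.} The event is exactly $\kappa\le\kappa_+$, so $p=\E\,G(\kappa_+^2)$. Let
\begin{equation}
D=\kappa_+^2-\epsilon^2=S^2(2\tau^2-1)+2S\tau\sqrt{\epsilon^2-S^2+S^2\tau^2}.
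\end{equation}
Terms odd in $\tau$ average to zero, and Eq.~(\ref{eq:mom}) gives
\begin{equation}
\E D=-\tfrac35S^2,\quad
\E D^2=\tfrac45S^2\epsilon^2+\tfrac3{35}S^4\le\tfrac{31}{35}S^2\epsilon^2 .
\end{equation}
Since $\kappa_+^2\le4\epsilon^2\le0.1936$, Eq.~(\ref{eq:Gb}) gives $G''<19$ throughout the relevant range. Taylor's theorem about $v=\epsilon^2$, with $G'\ge1$, yields
\begin{equation}
p-F(\epsilon)\le S^2\Bigl(-\frac35+\frac{19}{2}\cdot\frac{31}{35}\,\epsilon^2\Bigr)<0 .
\end{equation}

\emph{Case $S>\epsilon$.} Put $\Delta=\epsilon^2/S^2$ and $\tau_0=\sqrt{1-\Delta}$. The event now also requires $\tau\ge\tau_0$. By Eq.~(\ref{eq:Fb}) it suffices to show $p\le\epsilon^2$, and
\begin{equation}
\begin{split}
p&\le2\,\E[\kappa_+^2;\ \tau\ge\tau_0]\\
&=S^2\,\E\Bigl[\Bigl(|\tau|+\sqrt{\tau^2-\tau_0^2}\Bigr)^2;\ |\tau|\ge\tau_0\Bigr].
\end{split}
\label{eq:out}
\end{equation}
We treat three ranges of $\Delta$.

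(i) For $\Delta\ge4/5$, the integrand is at most $4\tau^2$. Hence $p\le4S^2/5\le\epsilon^2$.

(ii) For $1/5\le\Delta\le4/5$, set $b=\sqrt{1-\tau_0^2/\tau^2}$. The integrand equals $(1-b)(1+b)^3\tau^4/\tau_0^2$, which is at most $27\tau^4/16\tau_0^2$. Hence
\begin{equation}
\frac{p}{\epsilon^2}\le\frac{81}{560\,\Delta(1-\Delta)}<0.91 .
\end{equation}

(iii) For $\Delta\le1/5$, insert $\kappa_+\le S(1+\sqrt\Delta)$ and Eq.~(\ref{eq:cap}) in the first line of Eq.~(\ref{eq:out}):
\begin{equation}
\frac{p}{\epsilon^2}\le\frac{4(1+\sqrt\Delta)^2}{1+\sqrt{1-4\Delta}}\,\frac{\arcsin\sqrt\Delta}{\pi}.
\end{equation}
The right side increases with $\Delta$ and is below 0.86 at $\Delta=1/5$.

This proves Eq.~(\ref{eq:thm}), and Eq.~(\ref{eq:rule}) follows because $\epsilon_{0.05}<0.22$.

For optimality, suppose that a nondecreasing limit $U(|\bd|)$ has $U(r_0)<r_0/(\beta R\epsilon_\alpha)$ for some $r_0>0$. Take $\bs=0$ and a positive $A$ strictly between these two values. Then $U<A$ whenever $|\bd|\le r_0$, which has probability $F(r_0/\beta RA)>\alpha$. \hfill$\square$

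\textit{\textbf{Evaluation of the posterior---}}
For unit vectors on $S^4$, the Gegenbauer expansion reads
\begin{equation}
e^{z\,\bu\cdot\boldsymbol v}=\frac3z\sum_{n\ge0}i_{n+1}(z)\sum_jY_{nj}(\bu)Y_{nj}(\boldsymbol v),
\end{equation}
where the degree-$n$ harmonics $Y_{nj}$ are orthonormal for the uniform probability measure. Averaging over rotations of $\bu$ keeps only the rotationally invariant harmonics.

A unit tensor has eigenvalues $\sqrt{2/3}\cos(\gamma+2\pi j/3)$, so $\chi=\cos3\gamma$. The uniform measure on $S^4$ induces the Vandermonde weight $|\sin3\gamma|\,d\gamma$, which makes $\chi$ uniform on $[-1,1]$. The invariant harmonics are therefore $\sqrt{2k+1}\,P_k(\chi)$, of degree $3k$, as is familiar from the collective model of nuclei \cite{Bes}. Since $\det\bu=0$, Eq.~(\ref{eq:series}) follows.

For $\chi=0.571$, the coefficients of $i_7$ and $i_{13}$ in the sum are $0.026$ and $-1.29$. The ratios $i_n/i_1$ increase with $z$. At $z=18$ they are $0.22$ for $n=7$, $0.007$ for $n=13$, and below $10^{-4}$ for $n\ge19$. The terms with $k\ge2$ thus amount to at most 1\% for $z\le18$, which covers all $x\le1$. For $x>1$, larger $z$ supplies less than 15\% of Eq.~(\ref{eq:L}), with a correction of a few percent.

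We therefore keep only $k=0$. An integration by parts gives
\begin{equation}
\begin{split}
L(x)=\frac{0.14147}{x^3}\Bigl[&\,2(1-x+x^2)I(1-x)\\
&-2(1+x+x^2)I(1+x)\\
&+\tfrac23\bigl(e^{-9(1-x)^2}-e^{-9(1+x)^2}\bigr)\Bigr],
\end{split}
\label{eq:Lc}
\end{equation}
where $I(a)=\sqrt\pi\,{\rm erf}(3a)/a$. The prefactor is $3/16$ divided by the denominator of Eq.~(\ref{eq:L}), which equals 1.3254.

\begin{table}[h]
\caption{Values of Eqs.~(\ref{eq:Lc}) and (\ref{eq:F}). At $x=0$, $L=1$ and $F=0$.}
\label{tab:quad}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$x$ & $L(x)$ & $F(x/1.5)$ & $x$ & $L(x)$ & $F(x/1.5)$\\
\midrule
0.25 & 1.057 & 0.0284 & 1.25 & 0.551 & 0.825\\
0.50 & 1.213 & 0.1224 & 1.50 & 0.223 & 1\\
0.75 & 1.304 & 0.351 & 1.75 & 0.090 & 1\\
1.00 & 1.040 & 0.627 & 2.00 & 0.042 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $x>2$, $L\simeq[x^3(x^2-1)]^{-1}$, which contributes 0.008 to $N$. Adding Simpson's rule on Table~\ref{tab:quad} gives $N(1.5)=0.574$. Halving the step changes this by less than 0.5\%.

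For small $\xi$, up to terms of order $\xi^2$,
\begin{equation}
N(\xi)=-\ln\xi-\E\ln\kappa+\int_0^\infty\bigl[L(x)-\mathbf 1_{x<1}\bigr]\frac{dx}{x}.
\end{equation}
The phase average of $\ln\kappa$ is $\ln[(1+\zeta)^2/4]$, so $-\E\ln\kappa=2-2\ln2=0.614$. The integral equals 0.571 by the same quadrature. At 10\,nHz, $\ln(A_*/A_{\min})=10.083$, and the three terms sum to 11.27.

Finally, $dN/d\ln\xi=-\E L(\xi\kappa)\simeq-1.0$ at $\xi=1.5$. The condition $N(\xi)=0.05\times11.27$ then gives $\xi=1.52$. This value varies by less than 1\% over the frequencies of Table~\ref{tab:limits}.

\end{document}
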